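\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remdef}[theorem]{Remark/Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\indo{\mathop{\smile \hskip -0.9em ^| \ }}
\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bd}{\partial}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SO}{SO}

\title[Genus and minimal length of 2-chains]{The genus and the minimal length of 2-chains having 1-shell boundaries}
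\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which gluing patterns occur in an equivalence class of minimal 2-chains with a 1-shell boundary, in any non-trivial amenable family of functors. For a chain of renameable type, a pattern of the right size with an interior vertex occurs exactly when its genus lies in a certain interval. Every possible interval arises from a Lascar strong type in a rosy theory.

We also give an exact formula, valid for every strong type in a rosy theory, for the least length of a 2-chain bounding a given 1-shell. In Lascar strong types this length can stay equal to $5$ while the Lascar distance tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GKK}, J. Goodrick, B. Kim and A. Kolesnikov attached homology groups to amenable families of functors, and in particular to a strong type $p$ in a rosy theory. The group $H_1(p)$ vanishes exactly when every 1-shell bounds a 2-chain. In \cite{KKL}, B. Kim, S. Kim and J. Lee proved that this is so for Lascar strong types. Their proof gives $B(s)\le 2d+1$, where $B(s)$ is the least length of a 2-chain with boundary $s$ and $d$ is a Lascar distance associated with $s$. They computed $B(s)$ in a family of circles, where it is unbounded. They also divided the minimal 2-chains with 1-shell boundaries into the NR-type and the RN-type, and showed that each is equivalent to a chain-walk, that is, to a fan of triangles around one vertex.

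This classification does not say how the outer sides of the fan are paired, or which pairings can be turned into one another. S. Kim and J. Lee \cite{KL} reduced the support to size three, gave a combinatorial criterion separating the two types, and showed that an RN-type chain is equivalent to a planar one if and only if it is equivalent to one with a Lascar pattern. J. Dobrowolski, B. Kim, A. Kolesnikov and J. Lee \cite{DKKL} found an RN-type chain of length $7$ that cannot be brought to such a pattern. As for $H_1(p)$, Dobrowolski, Kim and Lee \cite{DKL} computed it for all strong types in terms of the commutator subgroup of the automorphism group. Their result decides when $B(s)$ is finite.

In this paper we classify the patterns in every genus and compute $B(s)$. Gluing the triangles of a minimal chain along cancelling sides gives a triangulated surface, which we call a pattern of the chain. An NR-type chain has only patterns without interior vertices, so its length is $1$ modulo $4$. For an RN-type chain $\alpha$ of length $2n+1$ we find integers
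\[0\le g_-\le g_+<n/2\]
such that \emph{a pattern with $2n+1$ triangles and an interior vertex belongs to a chain equivalent to $\alpha$ if and only if its genus lies in $[g_-,g_+]$} (Theorem \ref{class}). No further restriction holds: every triple $(n,g_-,g_+)$ occurs for a shortest chain in a Lascar strong type of a rosy theory (Theorem \ref{intervals}). As in \cite{KKL,KL}, what is classified is the forms into which a chain can be put. We do not assert that two chains with the same boundary and pattern are equivalent.

For an arbitrary strong type we prove (Theorem \ref{formula}) that
\[B(s)=\min\,(4g+2v+1),\]
where the minimum is over all ways of moving one endpoint of a representation of $s$ to the other by a product of $g$ commutators and $v$ automorphisms that each fix a point. This contains the vanishing theorem of \cite{KKL} and the criterion of \cite{DKL}. It also shows that the bound $2d+1$ can be arbitrarily far from the truth, even for Lascar strong types (Theorem \ref{frames}).

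Representations of shells, and their link with commutators, come from \cite{L,DKL}. The use of surfaces to study products of commutators is classical; see \cite{C}. Flips of triangulations with loops allowed are treated in \cite{H}, and flips of loopless triangulations of closed surfaces in \cite{WN}. We need a loopless statement with a fixed boundary and as few as four vertices. We prove it by adapting the cut-and-paste classification of surfaces.

\medskip

The rest of this section fixes the terminology. {\bf Throughout, $\CA$ is a non-trivial amenable family of functors, and all simplices are over a fixed base $B$.} The axioms are in \cite[Section 1]{KKL}; we recall what we use.

An \emph{$n$-simplex} is a functor $f\in\CA$ with domain $\CP(u)$, where the \emph{support} $u\subset\omega$ has size $n+1$. We call the elements of $u$ \emph{labels}. Restrictions of simplices are simplices, and $\Bd f$ is the alternating sum of the faces of $f$. For a permutation $\pi$ of $\omega$, the functor $f\circ\pi^{-1}$ is a simplex. We put $\pi^*f=\pm f\circ\pi^{-1}$, with the sign of the reordering of $u$ induced by $\pi$, so that $\pi^*$ commutes with $\Bd$. By \emph{strong $2$-amalgamation}, two simplices that agree on their common domain extend to a simplex on the union of their supports.

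A chain $\alpha$ is a sum of terms $\pm f$ in which no two terms cancel. Its \emph{length} $|\alpha|$ is the number of terms, and a \emph{subsummand} is the sum of some of them. A \emph{$1$-shell} is, up to sign and relabelling, a chain
\[s=f_{12}-f_{02}+f_{01},\qquad \supp(f_{ij})=\{i,j\},\]
whose terms agree on their common vertices. {\bf The letter $s$ always denotes such a shell.} If $s$ is not a boundary, we put $B(s)=\infty$.

\begin{definition}[\cite{KKL}]
Let $\alpha$ be a 2-chain with $\Bd\alpha=s$.
\begin{enumerate}
\item Let $w$ be the sum of two terms of $\alpha$ that have four labels altogether and a common face cancelling in $\Bd w$. Choose a 3-simplex $\mu$ extending both. The \emph{CR-operation} replaces $w$ by the signed sum $w'$ of the other two faces of $\mu$ for which $w-w'=\pm\Bd\mu$.
\item Let $\beta$ be a subsummand, let $j\in\supp(\beta)\setminus\supp(\Bd\beta)$, and let $k\notin\supp(\beta)$. The \emph{RS-operation} replaces $\beta$ by $(j\,k)^*\beta$.
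\item $\alpha$ is \emph{proper} if no sequence of these operations shortens it. Proper chains related by such a sequence are \emph{equivalent}, written $\sim$. A proper chain is \emph{minimal} if no equivalent chain has a nonzero subsummand with boundary $0$.
\item $\alpha$ is of \emph{RN-type} if some RS-operation applies to it, and of \emph{NR-type} otherwise.
\end{enumerate}
\end{definition}

In \cite{KKL} the new label $k$ lies outside $\supp(\alpha)$, and the operation is regarded as reversible. Our wording of (2) includes the reverse operation explicitly. We call $\alpha$ \emph{shortest} if $|\alpha|=B(s)$. A shortest chain is clearly minimal.

\begin{remdef}
View a signed 2-simplex $\epsilon f$ as an oriented triangle with labelled corners, whose sides carry the three terms of $\Bd(\epsilon f)$. A \emph{diagram for $s$} is a finite list of such triangles in which three sides, carrying $f_{12}$, $-f_{02}$ and $f_{01}$, are left free, and the other sides are matched in pairs carrying opposite terms. The sum $\alpha$ of the list has boundary $s$. If no cancellation occurs in this sum, we speak of a \emph{diagram of $\alpha$}. Every chain with boundary $s$ has a diagram, possibly several.

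Gluing the matched sides according to their labels gives a compact oriented triangulated surface. It may have multiple edges, but it has no loops, since the ends of an edge have different labels. Its boundary is a triangle with vertices $0,1,2$. The triangles of a closed component add up to a cycle, so all diagrams of a minimal chain are connected.

A \emph{pattern} is a connected triangulated surface of this kind, up to orientation-preserving isomorphism fixing $0,1,2$. The labels of interior vertices are forgotten. Its \emph{signature} is $(g,v)$, where $g$ is the genus and $v$ is the number of interior vertices. By Euler's formula it has
\[4g+2v+1\]
triangles. The \emph{patterns of $\alpha$} are those of its connected diagrams.
\end{remdef}

\begin{example}\label{words}
A \emph{walk word} is a word $W$ of odd length with alternating exponents $+,-,\dots,+$, in which a distinguished letter $t$ occurs once, with exponent $+$, and every other letter occurs once with each exponent. Take a fan of triangles around the vertex $0$ whose outer sides read $W$, label the outer corners $1,2,1,\dots,2$, and glue the sides with equal letters. This gives a pattern $P(W)$. A chain with this labelled pattern is a chain-walk $\sum(-1)^ia_i$ from $f_{01}$ to $-f_{02}$ in the sense of \cite{KKL}, with support $\{0,1,2\}$. The side $t$ carries $f_{12}$.

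Using new letters, we can add to $W$ a \emph{handle} or a \emph{spike}:
\[W\mapsto xy^{-1}Wx^{-1}y,\qquad\qquad W\mapsto Wz^{-1}z.\]
In the first case each new corner is glued to the initial or to the final corner of $W$, and the set of vertices does not change. In the second case one interior vertex is added. Let $W_{g,v}$ be obtained from $t$ by adding $g$ handles and then $v$ spikes. Then $P(W_{g,v})$ has $v$ interior vertices and $4g+2v+1$ triangles, so its signature is $(g,v)$.
\end{example}

{\bf In Sections 2 and 4, $\CM=\CM^{\rm eq}$ is a monster model of a rosy theory, $B=\acl(B)$, $p\in S(B)$, and $\indo$ is thorn-independence.} We name the elements of $B$. The simplices of $\CA(p)$ are the functors $f$, with values in small sets and elementary maps, such that $f(\emptyset)=B$, each $f(\{i\})$ is the algebraic closure of a realization of $p$, and each $f(u)$ is the algebraic closure of the images of its vertices, these images being independent.

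Let $\bar p$ be the type of an enumeration of the algebraic closure of a realization of $p$. We call the realizations of $\bar p$ \emph{points}. As noted in \cite{DKL}, the hypothesis that $p$ is a Lascar strong type has to be read as a hypothesis on $\bar p$, and we read it so.

\section{Minimal lengths in rosy theories}

For each set $\acl(b)$ with $b\models p$, fix a point enumerating it. The vertices of a simplex $f$ then give an independent tuple of points in $f(\supp f)$. We denote the type of this tuple by $\tp(f)$.

Let $W$ be a walk word of length $2n+1$ and let $d_0,\dots,d_{2n+1}$ be points. To the letter in position $i$, where $0\le i\le 2n$, attach the pair $d_id_{i+1}$ if $i$ is even and $d_{i+1}d_i$ if $i$ is odd. We say that the sequence \emph{realizes} $W$ if the two occurrences of each letter other than $t$ receive pairs of the same type.

\begin{lemma}\label{fan}
Suppose that $d_0,\dots,d_{2n+1}$ realizes $W$, and that $a$ is a point with each $\{a,d_i,d_{i+1}\}$ independent. Suppose that $ad_0$, $ad_{2n+1}$ and the pair attached to $t$ realize $\tp(f_{01})$, $\tp(f_{02})$ and $\tp(f_{12})$, respectively. Then there is a diagram for $s$ with pattern $P(W)$.

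The $0$-simplices at its interior vertices, and the $1$-simplices of the prescribed types and vertices on its interior edges, may be chosen freely.
\end{lemma}

\begin{proof}
Two 0-simplices with different labels can be joined by a 1-simplex having the type of any independent pair $ee'$ of points: map their fixed enumerations to $e$ and $e'$ in $\acl(ee')$. So we can extend $s$ to the vertices and edges of $P(W)$, using the prescribed types.

Consider a triangle, with its independent triple $e_0e_1e_2$. The elementary map sending the pair of points of its side $ij$ to $e_ie_j$ extends to the algebraic closure of that pair. The three resulting maps into $\acl(e_0e_1e_2)$ agree on the vertices. Hence they define a 2-simplex with the given faces.
\end{proof}

\begin{definition}
\begin{enumerate}
\item A \emph{representation} of $s$ is a quadruple $(a,b,c,b')$ of points such that $\{a,b,c\}$ is independent and
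\[ab\models\tp(f_{01}),\qquad ac\models\tp(f_{02}),\qquad b'c\models\tp(f_{12}).\]
Its \emph{endpoints} are $b$ and $b'$.
\item An element of $G=\Aut(\CM/B)$ is \emph{elliptic} if it fixes some point. Let $D_{g,v}\subseteq G$ be the set of products of $g$ commutators and $v$ elliptic elements.
\end{enumerate}
\end{definition}

Representations exist by extension. Compared with \cite{L,DKL}, we cut the shell open at the vertex $1$ and add the independence of $\{a,b,c\}$. Both the commutators and the elliptic elements are closed under conjugation and inversion. Thus so is $D_{g,v}$, and the order of the factors in its definition is irrelevant.

\begin{proposition}\label{signature}
For all $g,v\ge0$ the following are equivalent.
\begin{enumerate}
\item There is a connected diagram for $s$ of signature $(g,v)$.
\item There is a representation $(a,b,c,b')$ of $s$ with $b'\in D_{g,v}\,b$.
\item There is a diagram for $s$ with pattern $P(W_{g,v})$.
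\end{enumerate}
\end{proposition}

\begin{proof}
(3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2) Let $\Sigma$ be the diagram. At the corners of each triangle we place three points realizing the type of its 2-simplex. We take care only near the boundary vertex $0$. The triangles there form a fan $\Delta_0,\dots,\Delta_k$, running from the free side $01$ to the free side $02$. They are distinct, since there are no loops. By extension and transitivity we can choose their triples successively, so that consecutive triples agree on the edge separating them in the fan and the $k+3$ points used are independent. Let $a$ be the point at the centre of the fan, and let $b$ and $c$ be its first and last outer points.

For an interior edge, crossed from $\Delta$ to $\Delta'$, choose an element of $G$ sending the two points of $\Delta'$ on that edge to the corresponding points of $\Delta$. Use its inverse for the opposite crossing, and use the identity for the $k$ edges inside the fan. Multiply these elements from left to right along paths in the dual graph. That graph is homotopy equivalent to the surface $\Sigma^\circ$ obtained by deleting the interior vertices, so we get a homomorphism $\pi_1(\Sigma^\circ,\Delta_0)\to G$.

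If a path turns around a single vertex, its product sends the point at that corner of its last triangle to the point at that corner of its first triangle. So loops around interior vertices have elliptic images. A loop parallel to the boundary is a product of $g$ commutators and of conjugates of $v$ such loops. Its image therefore lies in $D_{g,v}$.

Follow the boundary as follows. Turn around $0$ from $\Delta_0$ to $\Delta_k$, with product $1$. Turn around $2$ to the triangle $\Delta^*$ containing the free side $12$, with product $\gamma$. Turn around $1$ back to $\Delta_0$, with product $\delta$. If $b^*c^*$ are the points of $\Delta^*$ on its free side $12$, then $\gamma c^*=c$ and $\delta b=b^*$. Put $b'=\gamma\delta b$. Then $b'c=\gamma(b^*c^*)$ realizes $\tp(f_{12})$, and $\gamma\delta\in D_{g,v}$.

\smallskip
(2)$\Rightarrow$(3) Write
\[b=h_v\cdots h_1[\gamma_g,\delta_g]\cdots[\gamma_1,\delta_1]\,b',\]
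where $[\gamma,\delta]=\gamma^{-1}\delta^{-1}\gamma\delta$ and $h_j$ fixes the point $e_j$. Let $\Lambda$ be the countable group generated by all the $h_j,\gamma_i,\delta_i$. Let $N$ be the union of the $\Lambda$-orbits of $b,e_1,\dots,e_v$. Note that $b'\in N$.

We first put $a$ and $c$ in general position. Since $a\indo bc$, we may move $a$ over $bc$ so that $a\indo Nc$. As $b'\indo c$, the set $\{a,b',c\}$ is now independent. So we may next move $c$ over $ab'$ so that $c\indo N\cup\Lambda a$. The types of $ab$, $ac$ and $b'c$ have not changed. Since $N\cup\Lambda a$ is $\Lambda$-invariant,
\[\{a,d,d'\}\text{ is independent for all }d\in N\text{ and }d'\in\Lambda c.\tag{$*$}\]

Call a sequence realizing a walk word \emph{good} if its terms lie alternately in $N$ and $\Lambda c$, its last term is $c$, and the pair attached to $t$ has the type of $b'c$. The sequence $(b',c)$ is good for $t$. Suppose that $(d,\dots,c)$ is good for $W$.

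For $\gamma,\delta\in\Lambda$, the sequence
\[(\gamma\delta d,\ \gamma c,\ d,\dots,c,\ \delta d,\ \delta\gamma c)\]
realizes $xy^{-1}Wx^{-1}y$, because the two pairs attached to $x$ differ by $\gamma$ and those attached to $y$ differ by $\delta$. Applying $(\delta\gamma)^{-1}$ gives a good sequence starting at $[\gamma,\delta]d$.

Similarly, $(d,\dots,c,e_j,h_j^{-1}c)$ realizes $Wz^{-1}z$. Applying $h_j$ gives a good sequence starting at $h_jd$.

After $g$ steps of the first kind and $v$ of the second, we have a good sequence for $W_{g,v}$ starting at $b$. By $(*)$, Lemma \ref{fan} applies.
\end{proof}

\begin{theorem}\label{formula}
Let $p$ be any strong type in a rosy theory, and let $s$ be a $1$-shell in $\CA(p)$. Then $B(s)$ is the least value of
\[4g+2v+1\]
such that $b'\in D_{g,v}\,b$ for some representation $(a,b,c,b')$ of $s$, and $B(s)=\infty$ if there is no such value. If $B(s)$ is finite, some shortest chain with boundary $s$ has a pattern $P(W_{g,v})$.
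\end{theorem}

\begin{proof}
If $b'\in D_{g,v}\,b$, the diagram in Proposition \ref{signature}(3) adds up to a chain of length at most $4g+2v+1$. Conversely, a shortest chain has a connected diagram. If its signature is $(g,v)$, then $B(s)=4g+2v+1$, and the proposition gives both the representation and a diagram with pattern $P(W_{g,v})$. No cancellation can occur in the latter.
\end{proof}

The proof works unchanged in any theory, for any independence relation satisfying the five basic axioms of \cite{DKL}.

\begin{remark}\label{lascar}
(1) If two points begin an indiscernible sequence, they have the same type over some point \cite[Lemma 2.3]{KKL}. So endpoints at Lascar distance $d$ satisfy $b'\in D_{0,d}\,b$, and $B(s)\le2d+1$. This recovers $H_1(p)=0$ for Lascar strong types. Moreover, every elliptic element is conjugate to one fixing $b$. Hence $\bigcup_{g,v}D_{g,v}\,b=[G,G]\,b$, which recovers the criterion of \cite{DKL} for $s$ to be a boundary.

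(2) If the endpoints of one representation are related by $D_{g,v}$, then those of any other are related by $D_{g,v+2}$. Indeed, we may assume that the two are $(a,b,c_1,b_1')$ and $(a,b,c,b')$. Take $h$ fixing $a$ with $hc_1=c$, and then $h'$ fixing $c$ with $h'hb_1'=b'$. So a single representation determines $B(s)$ to within $4$.
\end{remark}

\section{A classification of 2-chains by genus}

We return to an arbitrary non-trivial amenable family $\CA$, and begin with a statement about patterns alone. Suppose that the two triangles at an interior edge of a pattern have distinct opposite vertices. Replacing the edge by the other diagonal of their quadrilateral is called a \emph{flip}. It gives a pattern of the same signature, and it is reversible.

\begin{lemma}\label{polygon}
Colour the corners of a polygon using at least three colours, so that adjacent corners differ. Then the polygon has a triangulation in which every diagonal joins different colours.
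\end{lemma}

\begin{proof}
If some colour occurs only once, draw all diagonals from that corner. Otherwise choose three consecutive corners of distinct colours, which exist because the colouring does not alternate between two colours. Cut off the triangle they span. The remaining polygon still has all the colours, and we use induction.
\end{proof}

\begin{proposition}\label{flips}
If $v\ge1$, any two patterns of signature $(g,v)$ are connected by flips.
\end{proposition}

\begin{proof}
Let $\Sigma$ be such a pattern and fix an interior vertex $o$. A \emph{spine} is a loopless graph $\Gamma$ on the surface which contains the boundary, has as its vertices all the vertices except $o$, and cuts the surface into a single polygon. Joining $o$ to every corner of that polygon gives a pattern $C(\Gamma)$.

\medskip
\emph{Claim 1.} Every pattern on this surface with these vertices can be flipped to some $C(\Gamma)$. If it contains a spine $\Gamma$, it can be flipped to $C(\Gamma)$ for that spine.

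\smallskip
\emph{Proof of Claim 1.} If some triangle misses $o$, then one such triangle is adjacent to a triangle containing $o$. Their common edge can be flipped, and this increases the degree of $o$. Eventually every triangle has exactly one corner at $o$, and the opposite sides form a spine. If a spine $\Gamma$ is given, work inside its polygon, so that no edge of $\Gamma$ is flipped. The final spine contains $\Gamma$. By Euler's formula the two have the same number of edges, so they are equal.

\medskip
Reading around the polygon of a spine gives a cyclic word, which determines $C(\Gamma)$. Each interior edge of $\Gamma$ occurs once in each direction, and each boundary edge occurs once. For an interior edge $e$ the word has the form $eXe^{-1}Y$, where $X$ and $Y$ are closed walks, possibly of length zero.

\medskip
\emph{Claim 2.} Let $X'$ and $Y'$ be cyclic rotations of $X$ and $Y$ based at distinct vertices. Then $C(\Gamma)$ can be flipped to $C(\Gamma')$ for a spine $\Gamma'$ with word $e'X'e'^{-1}Y'$.

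\smallskip
\emph{Proof of Claim 2.} Let $e'$ run through the polygon from the corner where $Y'$ starts to the corner where $X'$ starts. It is not a loop. Cutting along $e'$ and gluing along $e$ shows that $\Gamma'=\Gamma-e+e'$ is a spine with the stated word. If $e'$ is parallel to a side $e^{\pm1}$, nothing changes up to isotopy.

Otherwise $e'$ is a diagonal, dividing the polygon into two pieces. Colour each corner by the vertex it represents. At least three colours occur, and both pieces contain the two colours at the ends of $e'$. So one piece has at least three colours. Draw $e'$ so that $o$ lies in the other piece. Triangulate the first piece by Lemma \ref{polygon}, and join $o$ to the corners of the second. The resulting pattern contains both $\Gamma$ and $\Gamma'$, so Claim 1 applies to both.

\medskip
We call this step a \emph{move on $e$}, and we give the new edge the old name. Let $t$ be the boundary edge from $1$ to $2$. We write the cyclic word as $ZU$, where initially $Z=t$. We shall enlarge $Z$ by handles and then by spikes. It will always be a walk from $1$ to $2$, and no rotation will cut it.

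Suppose that two letters $a,b$ of $U$ are interlaced. After inverting them if necessary, the word is $aXa^{-1}Y$, where $X$ contains $Z$ and $b$, and $Y$ contains $b^{-1}$. Rotate $X$ so that it starts with $Z$. Since $b$ is not a loop, $Y$ can be rotated to a base other than $1$. A move on $a$ thus gives a word
\[aZX_1bX_2a^{-1}Y_1b^{-1}Y_2,\]
in which $a$ ends at $1$. Now make a move on $b$, followed by a move on $a$:
\begin{align*}
b\,(X_2a^{-1}Y_1)\,b^{-1}(Y_2aZX_1)&\ \longrightarrow\ b\,(a^{-1}Y_1X_2)\,b^{-1}(X_1Y_2aZ),\\
a\,(Zb)\,a^{-1}(Y_1X_2b^{-1}X_1Y_2)&\ \longrightarrow\ a\,(Zb)\,a^{-1}(X_1Y_2Y_1X_2b^{-1}).
\end{align*}
In each move the new closed walks are based at $1$ and at $2$, so both moves are allowed. The final cyclic word contains $b^{-1}aZba^{-1}$. This is $Z$ with a handle added, and we take it as the new $Z$. Repeat until no two letters of $U$ are interlaced.

Suppose that $U$ still contains an interior edge $e$, and write the word as $eXe^{-1}Y$. Every interior edge occurring in $X$ occurs there in both directions. As $X$ is closed, the boundary edges in $X$ form a cycle, so $X$ contains all three of them or none. Exchanging $X$ and $Y$, we may assume that it contains none. An innermost pair of letters in $eXe^{-1}$ then gives a subword $z^{-1}z$ of $U$. Its middle vertex has degree one in the spine, so it is not $2$. Hence a move on $z$ puts $z^{-1}z$ directly after $Z$, which adds a spike to $Z$. The cyclic order of the other letters is unchanged, so we can repeat this step.

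We end with the word $W_{h,k}U$, where $U$ consists of the other two boundary edges. Counting vertices gives $k=v-1$, and counting letters then gives $h=g$. So the final pattern depends only on $(g,v)$.
\end{proof}

\begin{lemma}\label{lift}
Let $\alpha$ be a proper chain with a pattern of signature $(g,v)$, where $v\ge1$. Then every pattern $Q$ of signature $(g,v)$ is a pattern of some $\alpha'\sim\alpha$. The labels of the interior vertices of $Q$ can be prescribed, provided adjacent vertices get different labels.
\end{lemma}

\begin{proof}
Fix a diagram of $\alpha$ with the given pattern. Let $\beta$ be the sum of the triangles at an interior vertex with label $j$. Their sides involving $j$ are matched among themselves, so $j\notin\supp(\Bd\beta)$. An RS-operation therefore changes the label of this one vertex to any label not carried by a neighbour. No cancellation occurs, because $\alpha$ is proper. Give the interior vertices distinct new labels in this way, avoiding the prescribed ones.

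Now the two triangles of any flip have four labels altogether, and their common side cancels. A CR-operation on them performs the flip and leaves the four outer sides as they were. By Proposition \ref{flips} we reach $Q$. Finally, give the interior vertices their prescribed labels one at a time.
\end{proof}

\begin{lemma}\label{reglue}
Let $\alpha$ be minimal. The genera of the patterns of the chains equivalent to $\alpha$ form an interval of integers.
\end{lemma}

\begin{proof}
Close up each diagram by an extra triangle whose sides carry the terms of $-s$. A diagram of $\alpha$ is then a choice, for each 1-simplex $f$, of a bijection between the sides carrying $f$ and those carrying $-f$. In particular, every partial matching of sides with opposite terms extends to a diagram. Also, any two diagrams are connected by steps in which two matched pairs exchange partners.

Let $\iota$ be the matching involution on the sides, and let $\varphi$ send each side to the next one in its triangle. The vertices correspond to the cycles of $\varphi\iota$. An exchange multiplies $\iota$ by two transpositions, so it changes the number of vertices by at most two. All the diagrams are connected, so the genus changes by at most one. Thus the genera of the patterns of a single minimal chain form an interval.

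It remains to see that the intervals of two chains related by one operation meet. For a CR-operation, take a diagram in which the two cancelling sides are matched. The operation is then a flip. For an RS-operation on $\beta$ and $j$, take a diagram in which the sides of $\beta$ involving $j$ are matched among themselves. The operation then only relabels some interior vertices. In both cases the genus is preserved.
\end{proof}

\begin{theorem}\label{class}
Let $\alpha$ be a minimal $2$-chain of length $2n+1$ with a $1$-shell boundary.
\begin{enumerate}
\item $\alpha$ is of NR-type if and only if none of its patterns has an interior vertex. In that case $n$ is even and all its patterns have genus $n/2$.
\item If $\alpha$ is of RN-type, there are integers $0\le g_-\le g_+<n/2$ with the following property. A pattern with $2n+1$ triangles and at least one interior vertex is a pattern of some $\alpha'\sim\alpha$ if and only if its genus lies in $[g_-,g_+]$.
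\end{enumerate}
\end{theorem}

\begin{proof}
The signature of a pattern with $2n+1$ triangles satisfies $2g+v=n$.

(1) An interior vertex allows an RS-operation, as in Lemma \ref{lift}. Conversely, suppose that an RS-operation applies to $\beta$ and $j$. In the diagram used at the end of Lemma \ref{reglue}, the corners of $\beta$ labelled $j$ lie at interior vertices.

(2) Intersect the interval of Lemma \ref{reglue} with $[0,n/2)$. The intersection is non-empty by (1), and it has the required property by Lemma \ref{lift}.
\end{proof}

We call $[g_-,g_+]$ the \emph{genus interval} of $\alpha$. Prescribing the labels of Example \ref{words} in Lemma \ref{lift} gives normal forms.

\begin{corollary}
Let $\alpha$ be a minimal RN-type chain of length $2n+1$, and let $0\le g<n/2$. Then $\alpha$ is equivalent to a chain-walk with support $\{0,1,2\}$ and word $W_{g,n-2g}$ if and only if $g$ lies in the genus interval of $\alpha$.
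\end{corollary}

\section{Examples}

We first show that every possibility left open by Theorem \ref{class} occurs.

\begin{theorem}\label{intervals}
For every $n\ge0$ there is a Lascar strong type $p$ in a rosy theory such that the following hold in $\CA(p)$.
\begin{enumerate}
\item Every pattern with $2n+1$ triangles and no interior vertex is the only pattern of some shortest NR-type chain.
\item Whenever $0\le g_-\le g_+<n/2$, some shortest RN-type chain of length $2n+1$ has genus interval $[g_-,g_+]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=2n+2$. Let $M_m$ be the circle $\R/m\Z$ with its cyclic order and the rotation $u\mapsto u+1$, as in \cite{CLPZ}. We use the following facts from \cite[Section 4]{KKL}. The structure has quantifier elimination and weak elimination of imaginaries. In the home sort, both algebraic and definable closure are closure under the rotation. All elements have the same Lascar type.

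Let $V$ be $(\R,<,+)$ with all elements named, and let $T$ be the theory of the disjoint union of $M_m$ and $V$. A definable set in $T$ is a finite union of products of definable sets of the two parts. So it has finitely many distinct fibres over the circle coordinates. The codes of these fibres, and of the sets over which they lie, are algebraic over the code of the set and define it. Hence $T$ inherits weak elimination of imaginaries from its parts. Algebraic closure is a pregeometry, so $T$ is rosy and thorn-independence of real tuples is algebraic independence \cite{EO}.

Let $p$ be the type of a pair $(u,\xi)$ with $u$ on the circle and $\xi>\R$. Over real parameters $\acl=\dcl$, also in $T^{\rm eq}$, so we identify points with realizations of $p$. All $\xi>\R$ have the same type over the model $V$. Therefore $p$ is a Lascar strong type.

Let $f$ be a 1-simplex with points $(u,\xi)$ and $(u',\xi')$. Put
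\[k(f)=j+\tfrac12\in\R/m\Z\quad\text{if $u'$ lies between $u+j$ and $u+j+1$,}\]
and extend $k$ linearly. On the boundary of any 2-simplex, $k$ takes the value $\pm\frac12$. If $\xi'-\xi$ is finite, let $\lambda(f)\in\R$ be its standard part.

\smallskip
Let $W$ be a walk word of length $2n+1$. Give each letter $z$ a real weight $\lambda_z$, with $\lambda_t=0$, and let $r_i$ be the signed sum of the weights of the first $i$ letters. Choose reals $0<\varepsilon_0<\dots<\varepsilon_{2n+1}<1$, an element $\xi>\R$, and infinitesimals $\eta,\eta'$ linearly independent over $\Q$. Put $a=(0,\xi+\eta')$ and
\[d_{2i}=(\varepsilon_{2i}-i,\ \xi+r_{2i}),\qquad d_{2i+1}=(\varepsilon_{2i+1}-i,\ \xi+r_{2i+1}+\eta).\]
Each $\{a,d_i,d_{i+1}\}$ is independent. A pair attached to the letter $z$ has $k=\frac12$, and its second coordinates differ by $\lambda_z+\eta$. By quantifier elimination its type depends only on $\lambda_z$. So Lemma \ref{fan} gives a diagram with pattern $P(W)$ for a shell $s$ with
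\[k(s)=\tfrac12-\left(-n+\tfrac12\right)+\tfrac12=n+\tfrac12 .\]
Modulo $m$, this is not a sum of fewer than $2n+1$ terms $\pm\frac12$. Hence the diagram has no cancellation, and its sum $\alpha$ is a shortest chain.

\smallskip
(1) In a pattern without interior vertices every triangle has the vertices $0,1,2$. So the pattern is $P(W)$ for some $W$. Choose different 1-simplices for different edges, by using different realizations of their types. Then $\alpha$ has only one diagram, and it is of NR-type by Theorem \ref{class}.

\smallskip
(2) Put $v=n-2g_+$, $h=g_+-g_-$ and $W=W_{g_+,v}$. Give the $2g_-$ letters of the $g_-$ outermost handles weights that are linearly independent over $\Q$. Give all other letters weight $0$. On the edges of the $h$ innermost handles use the 1-simplex $f_{12}$ itself. At the $v+3$ vertices use 0-simplices with pairwise distinct underlying sets.

By construction $\alpha$ has a pattern of genus $g_+$. All sides in the subword $W_{h,0}$ carry $\pm f_{12}$, so they can be matched according to $W_{0,2h}$ instead. By Example \ref{words} this adds $2h$ interior vertices. So $\alpha$ also has a diagram $\Sigma_-$ of genus $g_-$.

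Now let $\Sigma$ be a diagram of genus $g$ of some $\alpha'\sim\alpha$. Neither operation changes the collection of underlying sets of the vertices. So $\Sigma$ has at least $v+3$ vertices, and $g\le g_+$.

For the other inequality we use an analogue of the Sah--Arnoux--Fathi invariant. The function $\lambda$ is defined on all edges of $\alpha$, and both operations preserve this property. For a 2-simplex $f$ with this property, choose reals $\rho_0,\rho_1,\rho_2$ at its vertices, in the order of their labels, whose differences are the values of $\lambda$. Put
\[\omega(f)=(\rho_1-\rho_0)\wedge(\rho_2-\rho_1)=\rho_0\wedge\rho_1+\rho_1\wedge\rho_2+\rho_2\wedge\rho_0\ \in\ \textstyle\bigwedge^2_\Q\R.\]
This is alternating in the vertices, and its linear extension vanishes on the boundary of a 3-simplex on whose edges $\lambda$ is defined. Hence $\omega(\alpha')=\omega(\alpha)$.

Close up $\Sigma$ by one triangle. Then $\lambda$ is a 1-cocycle on the closed surface, and $\omega$ is its cup square with respect to $\wedge$. The extra triangle contributes nothing, as $\lambda(f_{12})=0$. By the formula for the cup product on a surface,
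\[\omega(\alpha)=\pm2\sum_{i=1}^g\lambda(X_i)\wedge\lambda(Y_i),\]
where the $X_i,Y_i$ form a symplectic basis of the first homology. So $\omega(\alpha)$ has rank at most $2g$.

Apply the same formula to $\Sigma_-$. For each letter $z$ of the outer handles, the closed path $zt^{-1}$ has $\lambda$-value $\lambda_z$. So the $2g_-$ values $\lambda(X_i),\lambda(Y_i)$ span a space of dimension $2g_-$ over $\Q$. Thus $\omega(\alpha)$ has rank exactly $2g_-$, and $g\ge g_-$.
\end{proof}

In a Lascar strong type every shell has a diagram of genus $0$, by Remark \ref{lascar}(1) and Proposition \ref{signature}. Our last example shows that all such diagrams may be much larger than a shortest chain. It uses parallel transport along hyperbolic geodesics as an approximate cocycle, an idea going back to \cite{K}; here the error is measured by rank.

\begin{theorem}\label{frames}
Let $m\ge20$ be divisible by $4$. There is a $1$-shell $s$ in a Lascar strong type of a rosy theory such that $B(s)=5$, while the endpoints of every representation of $s$ have Lascar distance at least $m/4-2$. Every connected diagram for $s$ of genus $0$ has at least $m/2-3$ triangles.
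\end{theorem}

\begin{proof}
Take the real field with all elements named, together with a sort $X$ on which $L=\SO_0(m,1)$ acts regularly from the right. This structure is interpretable in the real field, so it is rosy.

Let $R$ be the field of the monster model. After choosing an origin in $X$, the group $L(R)$ also acts on $X$ from the left, transitively and by automorphisms of $\CM$. This group is simple, being the commutator subgroup of the orthogonal group of an isotropic form of odd dimension at least $5$ \cite[Chapter V]{A}. Its size is unbounded, so its image in the Lascar group is trivial. Hence $X$ is the set of realizations of a Lascar strong type $p$ over $\acl(\emptyset)$. For $b\in X$ the set $\dcl(b)$ is a model, so we may identify points with elements of $X$.

Regard $X$ as the set of positively oriented orthonormal frames of hyperbolic $m$-space over $R$. For $x,y\in X$, transport $y$ along the geodesic to the base point of $x$, and express the result in the frame $x$. The matrix obtained is a semialgebraic function of $x^{-1}y\in L(R)$. So its standard part $\theta(x,y)\in\SO(m)$ depends only on $\tp(xy)$. Also $\theta(y,x)=\theta(x,y)^{-1}$.

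Any three base points lie in a totally geodesic plane, and transport around their triangle fixes the vectors normal to that plane. The resulting rank bound transfers from $\R$ to $R$ and passes to standard parts, giving
\[\rank\big(\theta(x,y)\theta(y,z)-\theta(x,z)\big)\le2.\]
Put $r(x,y)=\rank(\theta(x,y)-I)$. Then $r(x,z)\le r(x,y)+r(y,z)+2$. If $y\equiv_e z$ for a point $e$, then $\theta(y,e)\theta(e,z)=I$, and so $r(y,z)\le2$. By induction,
\[y\in D_{0,v}\,x\quad\text{implies}\quad r(x,y)\le4v.\tag{$**$}\]

Let $b$ be a frame, and let $b'$ be obtained by reversing all its vectors. Then $r(b,b')=m$. The matrix $-I$ is a commutator in $\SO(m)$, namely that of the quaternions $i$ and $j$ acting on $\R^m=\mathbb H^{m/4}$. Letting $\SO(m)$ act by rotations about the base point of $b$, we get $b'\in D_{1,0}\,b$.

Choose points $a\indo bb'$ and $c\indo abb'$, and let $s$ be a shell with representation $(a,b,c,b')$. Suppose that the endpoints of some representation of $s$ are related by $D_{0,v}$. By Remark \ref{lascar}(2) and $(**)$ we have $m\le4(v+2)$, that is, $v\ge m/4-2\ge3$. Theorem \ref{formula} now gives $B(s)=5$. The other two assertions follow from Remark \ref{lascar}(1) and Proposition \ref{signature}.
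\end{proof}

In this example every pattern of a shortest chain with boundary $s$ has genus $1$. We do not know whether, for every $g$, some shell in a rosy theory has the property that all patterns of its shortest chains have genus at least $g$.

\end{document}
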